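\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\myparagraph}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Renormalisation of Cannings processes: a short proof]
{A short proof of the renormalisation theorem for hierarchically interacting Cannings processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spatial population models on the hierarchical group of order $N$ simplify when $N\to\infty$, because different hierarchical levels then move on different time scales. For interacting Cannings processes, Greven, den Hollander, Kliem and Klimovsky showed that the average over a $k$-block, observed on time scale $N^k$, converges on path space to a McKean-Vlasov process. The volatility $d_k$ of this process is obtained by iterating M\"obius transformations.

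We give a short proof of this theorem, for all $k$ at once. The levels below $k$ affect the $k$-block average only through $k$ averaged variances, whose drifts are \emph{linear} in these variances and that of the $k$-block. One \emph{explicit correction} of the test function therefore eliminates them, and the recursion for $d_k$ is the algebra of this elimination. The proof needs no dual coalescent, no local equilibria, no propagation of chaos and no approximation by finite systems.
\end{abstract}

\maketitle

\section{Introduction and main results}
\label{s.intro}

\subsection{Outline}

Section~\ref{ss.back} reviews earlier work. Sections~\ref{ss.model}--\ref{ss.MV} introduce the hierarchical Cannings process and its limit, the McKean-Vlasov process. Section~\ref{ss.main} states the renormalisation theorem and the generator estimate behind it, and Section~\ref{ss.disc} comments on both. The proofs occupy Sections~\ref{s.gen}--\ref{s.proof}. The main symbols are listed in Section~\ref{s.not}.

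\subsection{Background}
\label{ss.back}

\subsubsection{Population dynamics}

In the reproduction mechanism of Cannings~\cite{C74}, one parent may produce a macroscopic share of the next generation. The hierarchical group, used in population genetics by Sawyer and Felsenstein~\cite{SF83}, describes colonies that are grouped into nested blocks. Greven, den Hollander, Kliem and Klimovsky~\cite{GHKK14} combined the two in a model where migration and Cannings resampling act in blocks of every size.

\subsubsection{Renormalisation}

The analysis of block averages in the limit $N\to\infty$ was developed for interacting diffusions by Dawson and Greven~\cite{DG93}, and for Fleming-Viot processes by Dawson, Greven and Vaillancourt~\cite{DGV95}. The main result of \cite{GHKK14}, Theorem~1.5 there, extends it to Cannings processes. Its proof, in \cite[Sections~4--8]{GHKK14}, follows the scheme of \cite{DGV95}. It first uses a dual coalescent to show that the McKean-Vlasov process is ergodic, that its equilibrium is continuous in the source, and that chaos propagates. A restart argument then shows that small blocks are in local equilibrium. This is done for systems with one level, two levels and finitely many levels, and finally the infinite system is compared with its truncations. Analogous theorems have since been obtained in random environment \cite{GHK18} and for populations with seed-bank \cite{GHO21}.

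\subsubsection{Averaging}

We use instead the \emph{perturbed test function} method, which is due to Kurtz~\cite{K73} and Papanicolaou, Stroock and Varadhan~\cite{PSV77}. Separation of time scales is also classical in population genetics (Ethier and Nagylaki~\cite{EN80}). The work closest in spirit to ours is Chen, Choi and Cox~\cite{CCC16}. They show that the density of a finite voter model converges to the Wright-Fisher diffusion exactly when a local heterozygosity can be replaced, under a time integral, by the global one, and they verify this condition with coalescing Markov chains. We make a replacement of the same kind. Our contribution is the explicit corrector \eqref{corrector}, which makes the replacement on all levels together and uniformly in the configuration.

\subsection{The hierarchical Cannings process}
\label{ss.model}

\subsubsection{Blocks}

Let $E$ be a compact Polish space of types, and let $\CP(E)$ be the compact space of probability measures on $E$, with the weak topology. We write $\la y,f\ra=\int f\,\dd y$, and $\|\cdot\|$ for the supremum norm.

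The hierarchical group $\Omega_N$ consists of the sequences $\eta=(\eta^l)_{l\in\N_0}$ in $\{0,\dots,N-1\}$ with finitely many non-zero entries. The \emph{$j$-block} $B_j(\eta)$ consists of the $N^j$ sites that agree with $\eta$ in all entries $l\geq j$. The $j$-blocks form a partition $\CB_j$ of $\Omega_N$, and we identify sites with $0$-blocks. For $B\in\CB_j$, let $B^+$ be the $(j+1)$-block containing $B$. The \emph{block average} of a configuration $x\in\CP(E)^{\Omega_N}$ is
\begin{equation}
y_B=y_B(x)=N^{-j}\sum_{\xi\in B}x_\xi,\qquad B\in\CB_j.
\end{equation}

\subsubsection{Migration and resampling}

The parameters are migration rates $c_l>0$, finite measures $\Lambda_l$ on $(0,1]$, $l\in\N_0$, and a volatility $d_0\geq0$. Put
\begin{equation}
\Lambda_l^*(\dd r)=r^{-2}\Lambda_l(\dd r),\qquad
\lambda^*_l=\Lambda^*_l((0,1]),\qquad \mu_l=\tfrac12\Lambda_l((0,1]).
\end{equation}
As in \cite{GHKK14}, $\lambda_0^*$ may be infinite, while $c_l$ and $\lambda^*_l$, $l\geq1$, are finite and grow at most exponentially. That is, there is a $\kappa\geq1$ with $c_l+\lambda_l^*\leq\kappa^l$ for all $l\geq1$. We always take $N\geq2\kappa$, so that
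\begin{equation}
\label{tail}
N^j\sum_{l>j}(c_l+\lambda^*_l)N^{-l}\leq 2\kappa^{j+1}N^{-1},\qquad j\in\N_0.
\end{equation}

Let $\CF_N$ be the algebra spanned by the functions $x\mapsto\la x_{\xi_1}\otimes\dots\otimes x_{\xi_n},\varphi\ra$ with $n\in\N$, $\xi_i\in\Omega_N$ and $\varphi\in C(E^n)$. Write $\partial_\xi H(x)[\rho]$ for the derivative of $H\in\CF_N$ in the variable $x_\xi$ in the direction $\rho$. The generator is $L=L_{\rm mig}+L_{\rm FV}+\sum_{l\in\N_0}L_{{\rm res},l}$, where\footnote{In \cite{GHKK14} migration is written with the kernel $\sum_{m\geq d(\xi,\zeta)}c_{m-1}N^{1-2m}$, where $d(\xi,\zeta)$ is the least $m$ with $\zeta\in B_m(\xi)$, and every site triggers resampling in its $l$-block at rate $N^{-2l}$. Summation over the sites of a block gives \eqref{gen}. The Fleming-Viot term is written there with the kernel $x_\xi(\dd a)\delta_a(\dd b)-x_\xi(\dd a)x_\xi(\dd b)$, which gives the same operator by bilinearity.}
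\begin{equation}
\label{gen}
\begin{aligned}
L_{\rm mig}H(x)&=\sum_{\xi\in\Omega_N}\sum_{l\in\N_0}c_lN^{-l}\,
\partial_\xi H(x)[y_{B_{l+1}(\xi)}-x_\xi],\\
L_{\rm FV}H(x)&=d_0\sum_{\xi\in\Omega_N}\int_E x_\xi(\dd a)\,
\partial^2_\xi H(x)[\delta_a-x_\xi,\delta_a-x_\xi],\\
L_{{\rm res},l}H(x)&=N^{-l}\sum_{A\in\CB_l}\int_{(0,1]}\Lambda_l^*(\dd r)\int_E y_A(\dd a)\,
\big[H(\Phi_{r,a,A}x)-H(x)\big].
\end{aligned}
\end{equation}
The reshuffling-resampling map $\Phi_{r,a,A}$ sets every component in $A$ equal to $(1-r)y_A+r\delta_a$ and leaves the other components alone.

A \emph{hierarchical Cannings process} is a c\`adl\`ag process $X^{(N)}$ in $\CP(E)^{\Omega_N}$ such that
\begin{equation}
\label{mp}
H(X^{(N)}(t))-\int_0^t LH(X^{(N)}(s))\,\dd s\quad\text{is a martingale for every }H\in\CF_N.
\end{equation}
The process is constructed in \cite{GHKK14}. We use nothing about it beyond \eqref{mp}.

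\subsection{The McKean-Vlasov process}
\label{ss.MV}

Let $\CF$ be the algebra of functions $F_\varphi(y)=\la y^{\otimes n},\varphi\ra$ on $\CP(E)$, with $n\in\N$ and $\varphi\in C(E^n)$. For $c,d\geq0$, $\theta\in\CP(E)$ and a finite measure $\Lambda$ on $(0,1]$, define on $\CF$
\begin{equation}
\label{MVgen}
\begin{aligned}
L^\Lambda F(y)&=\int_{(0,1]}\Lambda^*(\dd r)\int_E y(\dd a)\,\big[F((1-r)y+r\delta_a)-F(y)\big],\\
L_\theta^{c,d,\Lambda}F(y)&=c\,\partial F(y)[\theta-y]
+d\int_E y(\dd a)\,\partial^2F(y)[\delta_a-y,\delta_a-y]+L^\Lambda F(y).
\end{aligned}
\end{equation}

\begin{proposition}
\label{P.unique}
{\bf [Uniqueness]}\\
For each initial law, the martingale problem for $(L_\theta^{c,d,\Lambda},\CF)$ has at most one solution in $D([0,\infty),\CP(E))$.
\end{proposition}

\noindent
This is known, and we include the short proof in Section~\ref{ss.unique}. The solution is the \emph{McKean-Vlasov process} $Z_\theta^{c,d,\Lambda}$. For the parameters that we need, its existence comes out of the proof of Theorem~\ref{T.main}.

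\subsection{Main results}
\label{ss.main}

\subsubsection{The hierarchical mean-field limit}

Starting from $d_0$, define
\begin{equation}
\label{dk}
d_{j+1}=\frac{c_j(\mu_j+d_j)}{c_j+\mu_j+d_j},\qquad j\in\N_0,
\end{equation}
and write $Y^{(N)}_{\eta,k}(t)=y_{B_k(\eta)}(X^{(N)}(t))$. The following is \cite[Theorem~1.5]{GHKK14}.

\begin{theorem}
\label{T.main}
{\bf [Convergence of block averages]}\\
Let the components of $X^{(N)}(0)$ be i.i.d., with a law $\chi$ that does not depend on $N$ and has mean $\theta\in\CP(E)$. Then, for every $k\in\N_0$ and uniformly in $\eta$,
\begin{equation}
\CL\Big[\big(Y^{(N)}_{\eta,k}(tN^k)\big)_{t\geq0}\Big]
\mathop{\Longrightarrow}_{N\to\infty}
\CL\Big[\big(Z_\theta^{c_k,d_k,\Lambda_k}(t)\big)_{t\geq0}\Big]
\end{equation}
on the Skorokhod space $D([0,\infty),\CP(E))$. The limit starts at $\theta$ when $k\geq1$, and has initial law $\chi$ when $k=0$.
\end{theorem}

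\noindent
Here $\CL$ denotes law, and uniformity means convergence along every sequence $\eta=\eta_N\in\Omega_N$. We prove Theorem~\ref{T.main} in Section~\ref{ss.conv}.

\subsubsection{The generator estimate}

The theorem rests on the following deterministic statement.

\begin{proposition}
\label{P.key}
{\bf [Corrected test functions]}\\
Let $k\in\N_0$ and $F(y)=g(\la y,f\ra)$, where $g$ is a polynomial and $f\in C(E)$ satisfies $\|f\|\leq1$. There is a $C<\infty$ such that for all $N\geq2\kappa$ and $K\in\CB_k$ there is an $F_N\in\CF_N$ with
\begin{equation}
\label{key}
\big|F_N(x)-F(y_K)\big|\leq CN^{-1},\qquad
\Big|N^kLF_N(x)-L^{c_k,d_k,\Lambda_k}_{y_{K^+}}F(y_K)\Big|\leq CN^{-1/2}
\end{equation}
for all $x\in\CP(E)^{\Omega_N}$.
\end{proposition}

\noindent
We prove Proposition~\ref{P.key} in Section~\ref{ss.corr}.

\myparagraph{Heuristics.}
Let $V_j$ be the variance of $f$ in a $j$-block, averaged over the $j$-blocks in $K$. Resampling below level $k$ moves $\la y_K,f\ra$ by many small centred jumps. Together with the Fleming-Viot term, these act as a diffusion with coefficient $S_k=d_0V_0+\sum_{j<k}\mu_jV_j$. On time scale $N^k$ the variables $V_0,\dots,V_{k-1}$ are fast and bounded, so their drifts should average to zero. This gives $k$ linear equations for $V_0,\dots,V_k$, and solving them yields $S_k=d_kV_k$.

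\subsection{Discussion}
\label{ss.disc}

\myparagraph{Assumptions.}
The dust-free condition on $\Lambda_0$ imposed in \cite{GHKK14} is not needed. Since \eqref{key} holds for all configurations, the i.i.d.\ assumption can be relaxed as well. The proof only needs that $Y^{(N)}_{\eta,k+1}(0)\to\theta$ in probability and that $Y^{(N)}_{\eta,k}(0)$ converges in law, in which case the limit process starts from that law.

\myparagraph{Scope.}
The method relies on the closure of the second-moment equations, and so it does not cover state-dependent resampling rates. We do not revisit the further results of \cite{GHKK14} on the interaction chain, on clustering, and on the growth of $d_k$.

\myparagraph{Tools.}
Apart from elementary facts about weak convergence, the only result we quote is a standard tightness criterion, which is stated in Section~\ref{ss.conv}.

\section{Generator calculations}
\label{s.gen}

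In Section~\ref{ss.block} we compute the action of $L$ on functions of one block average, and deduce a product rule. In Section~\ref{ss.corr} we construct the corrector.

Fix $f\in C(E)$ with $\|f\|\leq1$. For a block $B$, define the functions of $x$
\begin{equation}
u_B=\la y_B,f\ra\in[-1,1],\qquad v_B=\la y_B,f^2\ra-u_B^2\in[0,1].
\end{equation}
For $B\in\CB_m$ and $0\leq j\leq m$, put
\begin{equation}
\label{VS}
V_j^B=N^{j-m}\sum_{A\in\CB_j,\,A\subset B}v_A,\qquad
S_j^B=d_0V_0^B+\sum_{l<j}\mu_lV_l^B.
\end{equation}
If $F(y)=g(\la y,f\ra)$, then \eqref{MVgen} reads
\begin{equation}
\label{MVg}
L_\theta^{c,d,\Lambda}F(y_B)=c\,(\la\theta,f\ra-u_B)\,g'(u_B)+d\,v_B\,g''(u_B)+L^\Lambda F(y_B).
\end{equation}
All $O(\cdot)$-terms below are uniform in $x$, in $N\geq2\kappa$ and in the choice of blocks. They may depend on the levels, the polynomials and the parameters of the model.

\subsection{A single block average}
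\label{ss.block}

\begin{lemma}
\label{L.block}
{\bf [Action of the generator]}\\
Let $B\in\CB_j$, let $g$ be a polynomial, and let $F(y)=g(\la y,f\ra)$. Then
\begin{equation}
\label{block}
N^jL\big(g(u_B)\big)=c_j(u_{B^+}-u_B)\,g'(u_B)+S_j^B\,g''(u_B)+L^{\Lambda_j}F(y_B)+O(N^{-1}).
\end{equation}
In particular, $L(g(u_B))=O(N^{-j})$.
\end{lemma}

\begin{proof}
We have $\partial_\xi u_B[\rho]=N^{-j}\la\rho,f\ra$ for $\xi\in B$, and $\partial_\xi u_B=0$ otherwise.

\myparagraph{Migration part.}
By \eqref{gen},
\[
N^jL_{\rm mig}\big(g(u_B)\big)=g'(u_B)\sum_{l\in\N_0}c_lN^{-l}\sum_{\xi\in B}\big(u_{B_{l+1}(\xi)}-u_\xi\big).
\]
For $l<j$ the inner sum vanishes, because $B$ is a disjoint union of $(l+1)$-blocks. For $l=j$ it equals $N^j(u_{B^+}-u_B)$. For $l>j$ it is at most $2N^j$ in absolute value, so these levels contribute $O(N^{-1})$ by \eqref{tail}.

\myparagraph{Fleming-Viot part.}
We have
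\[
N^jL_{\rm FV}\big(g(u_B)\big)=d_0N^{-j}\sum_{\xi\in B}v_\xi\,g''(u_B)=d_0V_0^B\,g''(u_B).
\]

\myparagraph{Resampling part.}
Only blocks $A\in\CB_l$ that meet $B$ contribute. For $l>j$ there is one such block, and these levels contribute $O(N^{-1})$ by \eqref{tail}. For $l=j$ the block is $B$ itself, and it contributes exactly $L^{\Lambda_j}F(y_B)$. For $l<j$ put $\varepsilon=N^{l-j}$. There are $1/\varepsilon$ blocks $A\subset B$, and $\Phi_{r,a,A}$ adds $\varepsilon r(f(a)-u_A)$ to $u_B$. This increment has mean zero under $y_A(\dd a)$, so Taylor's formula gives
\[
\int_E y_A(\dd a)\,\big[g\big(u_B+\varepsilon r(f(a)-u_A)\big)-g(u_B)\big]
=\tfrac12\varepsilon^2r^2v_A\,g''(u_B)+O(\varepsilon^3r^2),
\]
uniformly in $r\in(0,1]$. Integrate against $\Lambda_l^*(\dd r)$, sum over $A$, and multiply by $N^jN^{-l}=1/\varepsilon$. The result is $\mu_lV_l^Bg''(u_B)+O(\varepsilon)$, where $\varepsilon\leq N^{-1}$.

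Adding the three parts gives \eqref{block}. The same Taylor expansion shows that $|L^{\Lambda_j}F|\leq\mu_j\sup_{[-1,1]}|g''|$, so the right-hand side of \eqref{block} is $O(1)$.
\end{proof}

On time scale $N^j$, a function of a larger block average can be treated as a constant.

\begin{lemma}
\label{L.prod}
{\bf [Product rule]}\\
Let $B\in\CB_j$ and $K\in\CB_k$ with $j<k$, and let $h$ be a polynomial. Then
\begin{equation}
N^jL\big(u_B^2\,h(u_K)\big)=h(u_K)\,N^jL(u_B^2)+O(N^{-1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Consider the symmetric bilinear form $\Gamma(G,H)=L(GH)-G\,LH-H\,LG$ on $\CF_N$. We have $\Gamma(H,H)\geq0$ at every $x$: migration contributes nothing to it, and the other parts of \eqref{gen} contribute integrals of $2(\partial_\xi H(x)[\delta_a-x_\xi])^2$ and $(H(\Phi_{r,a,A}x)-H(x))^2$. Hence $\Gamma(G,H)^2\leq\Gamma(G,G)\,\Gamma(H,H)$ pointwise.

Take $G=u_B^2$ and $H=h(u_K)$. Lemma~\ref{L.block}, applied to $G$, $G^2$, $H$ and $H^2$, gives $\Gamma(G,G)=O(N^{-j})$, $\Gamma(H,H)=O(N^{-k})$ and $LH=O(N^{-k})$. Therefore
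\[
L(GH)-H\,LG=G\,LH+\Gamma(G,H)=O(N^{-(j+k)/2}).
\]
Multiply by $N^j$ and use $j\leq k-1$.
\end{proof}

\subsection{The corrector}
\label{ss.corr}

\begin{proof}[Proof of Proposition~\ref{P.key}]
Abbreviate $V_j=V_j^K$ and $S_j=S_j^K$, so that $S_0=d_0V_0$, $S_{j+1}=S_j+\mu_jV_j$ and $V_k=v_K$. Put
\begin{equation}
U_j=N^{j-k}\sum_{B\in\CB_j,\,B\subset K}u_B^2=\la y_K,f^2\ra-V_j,\qquad 0\leq j\leq k.
\end{equation}

\myparagraph{Step 1: The drift of $U_j$.}
Let $j<k$ and $B\in\CB_j$. For the polynomial $u\mapsto u^2$, the jump term in \eqref{block} equals $2\mu_jv_B$, and so
\[
\tfrac12N^jL(u_B^2)=c_j(u_{B^+}u_B-u_B^2)+S_j^B+\mu_jv_B+O(N^{-1}).
\]
Average this over the $j$-blocks $B\subset K$. Since $u_{B^+}$ is the mean of $u_B$ over the $j$-blocks in $B^+$, the average of $u_{B^+}u_B$ is $U_{j+1}$. As $U_{j+1}-U_j=V_j-V_{j+1}$, we obtain
\begin{equation}
\label{Dj}
\tfrac12N^jLU_j=D_j+O(N^{-1}),\qquad D_j=c_j(V_j-V_{j+1})+S_{j+1}.
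\end{equation}

\myparagraph{Step 2: The recursion.}
Let $p_j=c_j/(c_j+\mu_j+d_j)$.\footnote{In \cite[Section~4.4]{GHKK14} this number appears as the factor by which the variance shrinks in the McKean-Vlasov equilibrium.} Then \eqref{dk} says that
\[
d_{j+1}=p_j(\mu_j+d_j)=(1-p_j)c_j.
\]
Using both equalities and $S_j=S_{j+1}-\mu_jV_j$, we find for $j<k$ that
\begin{align*}
p_j(S_j-d_jV_j)+(1-p_j)D_j
&=p_jS_{j+1}-d_{j+1}V_j+d_{j+1}(V_j-V_{j+1})+(1-p_j)S_{j+1}\\
&=S_{j+1}-d_{j+1}V_{j+1}.
\end{align*}
Since $S_0-d_0V_0=0$, iteration yields the identity
\begin{equation}
\label{identity}
S_k-d_kv_K=\sum_{j<k}\alpha_jD_j,\qquad \alpha_j=(1-p_j)\prod_{j<i<k}p_i.
\end{equation}

\myparagraph{Step 3: The test function.}
Define
\begin{equation}
\label{corrector}
F_N=g(u_K)-\tfrac12\,g''(u_K)\sum_{j<k}\alpha_jN^{j-k}\,U_j\in\CF_N.
\end{equation}
The first bound in \eqref{key} holds because $0\leq U_j\leq1$. Lemma~\ref{L.prod} with $h=g''$, averaged over the $j$-blocks $B\subset K$, together with \eqref{Dj} gives
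\[
\tfrac12N^jL\big(U_j\,g''(u_K)\big)=D_j\,g''(u_K)+O(N^{-1/2}).
\]
Combining this with Lemma~\ref{L.block} for the block $K$, we get
\[
N^kLF_N=c_k(u_{K^+}-u_K)\,g'(u_K)+\Big(S_k-\sum_{j<k}\alpha_jD_j\Big)g''(u_K)+L^{\Lambda_k}F(y_K)+O(N^{-1/2}).
\]
By \eqref{identity}, the coefficient of $g''(u_K)$ equals $d_kv_K$. In view of \eqref{MVg}, this is the second bound in \eqref{key}.
\end{proof}

\section{Proof of the scaling limit}
\label{s.proof}

The passage from Proposition~\ref{P.key} to Theorem~\ref{T.main} is routine. We prove uniqueness of the limit in Section~\ref{ss.unique} and convergence in Section~\ref{ss.conv}.

\subsection{Uniqueness}
\label{ss.unique}

We use the usual moment argument for Fleming-Viot and Cannings processes (compare Dawson and Hochberg~\cite{DH82}, Bertoin and Le Gall~\cite{BL03}).

\begin{proof}[Proof of Proposition~\ref{P.unique}]
Let $\varphi\in C(E^n)$. Write $\theta_i\varphi\in C(E^n)$ for the function obtained by integrating the $i$-th variable against $\theta$. For $J\subset\{1,\dots,n\}$, write $\varphi_J\in C(E^n)$ for the function obtained by replacing each variable with index in $J$ by the one with index $\min J$. Expanding $((1-r)y+r\delta_a)^{\otimes n}$ in \eqref{MVgen}, we find that $L_\theta^{c,d,\Lambda}F_\varphi=F_{G_n\varphi}$, where
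\begin{equation}
\label{Gn}
\begin{aligned}
G_n\varphi&=c\sum_{i=1}^n(\theta_i\varphi-\varphi)+\sum_{|J|\geq2}\beta_{n,|J|}\,(\varphi_J-\varphi),\\
\beta_{n,m}&=2d\,1_{\{m=2\}}+\int_{(0,1]}r^{m-2}(1-r)^{n-m}\Lambda(\dd r).
\end{aligned}
\end{equation}
Thus $G_n$ is a bounded operator on $C(E^n)$.

Let $Z$ be a solution, let $W$ be an event determined by $Z$ up to time $s$, and put $m_t(\varphi)=\E[1_WF_\varphi(Z(s+t))]$. Then $m_t(\varphi)=m_0(\varphi)+\int_0^tm_\tau(G_n\varphi)\,\dd\tau$. After $q$ iterations of this equation the remainder is at most $\|\varphi\|(t\|G_n\|)^q/q!$, so $m_t(\varphi)=m_0(e^{tG_n}\varphi)$. In other words,
\[
\E\big[F_\varphi(Z(s+t))\mid Z(\tau),\,\tau\leq s\big]=F_{e^{tG_n}\varphi}(Z(s)).
\]
Since $\CF$ is an algebra, repeated use of this formula expresses every expectation $\E[\prod_iF_{\varphi_i}(Z(t_i))]$ in terms of the initial law. By the Stone-Weierstrass theorem, $\CF$ is dense in $C(\CP(E))$. Hence the finite-dimensional distributions of $Z$ are determined, and so is its law.
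\end{proof}

\subsection{Convergence}
\label{ss.conv}

We use the following special case of \cite[Chapter~3, Theorems~9.1 and~9.4]{EK86}.

\myparagraph{Tightness criterion.}
\emph{Let $\CA$ be a dense subalgebra of the continuous functions on a compact metric space, and let $Y_N$ be adapted c\`adl\`ag processes in that space. Suppose that for each $F\in\CA$ there are progressively measurable processes $\Psi_N$, bounded by a constant that depends only on $F$, such that $F(Y_N(t))-\int_0^t\Psi_N(s)\,\dd s$ is a martingale. Then the laws of the $Y_N$ are relatively compact on Skorokhod space.}

\begin{proof}[Proof of Theorem~\ref{T.main}]
Fix $k$ and a sequence $\eta_N\in\Omega_N$. Abbreviate
\[
K=B_k(\eta_N),\quad X_N(t)=X^{(N)}(tN^k),\quad Y_N(t)=y_K(X_N(t)),\quad L_*=L_\theta^{c_k,d_k,\Lambda_k}.
\]
The process $X_N$ satisfies \eqref{mp} with $N^kL$ in place of $L$. Let $\CA$ be the linear span of the functions $F(y)=g(\la y,f\ra)$ in Proposition~\ref{P.key}. By polarisation, $\CA$ is also the span of the products $\prod_{i=1}^n\la y,f_i\ra$ with $f_i\in C(E)$. It is therefore a dense subalgebra of $C(\CP(E))$.

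\myparagraph{Step 1: Initial state and source.}
Let $\|f\|\leq1$. By independence,
\[
\E\big[(u_B(X_N(0))-\la\theta,f\ra)^2\big]\leq N^{-j},\qquad B\in\CB_j.
\]
Hence $Y_N(0)\to\theta$ in probability when $k\geq1$, while $Y_N(0)$ has law $\chi$ when $k=0$. Lemma~\ref{L.block} for the $(k+1)$-block $K^+$ gives $N^kL((u_{K^+}-\la\theta,f\ra)^2)=O(N^{-1})$. So, by \eqref{mp},
\begin{equation}
\label{source}
\E\big[(u_{K^+}(X_N(t))-\la\theta,f\ra)^2\big]\leq N^{-k-1}+t\,O(N^{-1}).
\end{equation}

\myparagraph{Step 2: Tightness.}
For $F\in\CA$, Lemma~\ref{L.block} shows that $N^kL(F\circ y_K)=O(1)$. By \eqref{mp}, the tightness criterion applies to $(Y_N)$.

\myparagraph{Step 3: Identification of the limit.}
Let $F(y)=g(\la y,f\ra)$, and take $F_N$ from Proposition~\ref{P.key}. For a path $w$ in $\CP(E)$, put
\[
M^F_t(w)=F(w(t))-\int_0^tL_*F(w(s))\,\dd s.
\]
We compare $M_t^F(Y_N)$ with the martingale
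\[
M_N(t)=F_N(X_N(t))-\int_0^tN^kLF_N(X_N(s))\,\dd s.
\]
By \eqref{MVg}, replacing the source $y_{K^+}$ in \eqref{key} by $\theta$ causes an error of size $c_k|g'(u_K)|\,|u_{K^+}-\la\theta,f\ra|$. Hence \eqref{key} and \eqref{source} give $\E|M_t^F(Y_N)-M_N(t)|\to0$ for every $t$. It follows that, for all $s_1,\dots,s_q\leq s<t$ and $h_1,\dots,h_q\in C(\CP(E))$,
\begin{equation}
\label{mart}
\lim_{N\to\infty}\E\Big[\big(M^F_t(Y_N)-M^F_s(Y_N)\big)\prod_{i=1}^qh_i(Y_N(s_i))\Big]=0.
\end{equation}

Let $Z$ be a weak limit point of $(Y_N)$. Suppose that $s_1,\dots,s_q,s,t$ avoid the countable set of times at which $Z$ jumps with positive probability. Then the path functional in \eqref{mart} is bounded and almost surely continuous at $Z$, so its expectation for $Z$ is zero. By right-continuity this extends to all times. Thus $M^F(Z)$ is a martingale, and by linearity this is true for every $F\in\CA$.

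In particular, $M^{F_\varphi}(Z)$ is a martingale whenever $\varphi$ is a linear combination of functions $f_1\otimes\dots\otimes f_n$. Such $\varphi$ are dense in $C(E^n)$, and $\|L_*F_\varphi\|\leq\|G_n\|\,\|\varphi\|$ by \eqref{Gn}. So $Z$ solves the martingale problem for $(L_*,\CF)$, with the initial law found in Step~1. By Proposition~\ref{P.unique}, all limit points have the same law, which is that of $Z_\theta^{c_k,d_k,\Lambda_k}$. Since the sequence $(\eta_N)$ was arbitrary, the convergence is uniform in $\eta$.
\end{proof}

\section{Notation index}
\label{s.not}

\begin{itemize}
\item $\CB_j$, $B^+$, $y_B$ $\leadsto$ the $j$-blocks, the block above $B$, the average over $B$ (Section~\ref{ss.model}).
\item $c_l$, $\Lambda_l$, $\mu_l$, $d_l$ $\leadsto$ migration rate, resampling measure, half its mass, volatility (Section~\ref{ss.model} and \eqref{dk}).
\item $L$, $L_\theta^{c,d,\Lambda}$ $\leadsto$ generators of the hierarchical and the McKean-Vlasov process (\eqref{gen} and \eqref{MVgen}).
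\item $u_B$, $v_B$ $\leadsto$ mean and variance of $f$ under $y_B$ (Section~\ref{s.gen}).
\item $V_j^B$, $S_j^B$ $\leadsto$ averaged variance and diffusion coefficient \eqref{VS}.
\item $U_j$, $D_j$, $F_N$ $\leadsto$ averaged square, its drift, corrected test function (Section~\ref{ss.corr}).
\end{itemize}

\end{document}
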